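\documentclass[11pt]{amsart}
\usepackage{amsmath, amsthm, amssymb, a4wide, hyperref}

\newtheorem{question}{Question}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\F}{\mathbb{F}}
\newcommand{\CF}{\mathit{CF}^-}
\newcommand{\HF}{\mathit{HF}^-}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\dl}{\underline{d}}

\begin{document}
\title{Homology cobordism and hyperbolic geometry via Heegaard diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
F.~Lin found explicit Brieskorn spheres outside the subgroup of the homology cobordism group generated by hyperbolic homology spheres with given bounds on volume, injectivity radius and coexact spectral gap. We give a short proof of his theorem, in which the analysis of the Seiberg-Witten equations is replaced by Cramer's rule, applied to the domains of a Heegaard diagram. The proof does not use the spectral gap, and so answers a question left open by Lin. The resulting constant is exponential in the volume, rather than doubly exponential.
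\end{abstract}

\maketitle

\section*{Introduction}
The homology cobordism group $\Theta_3$ of oriented integral homology three-spheres is infinitely generated \cite{Fur}, and each of its classes contains a hyperbolic manifold \cite{Mye}. One would therefore like to know how large a hyperbolic manifold has to be in order to represent a given class. A lower bound on the volume in one specific class was recently obtained with instanton techniques in \cite{MNT}. Here we are concerned with the following subgroups, introduced by Lin \cite{Lin}.

\begin{defn}
For $V,\varepsilon>0$, let $\Theta_{V,\varepsilon}\subset\Theta_3$ be the subgroup generated by the hyperbolic homology spheres with $\mathrm{vol}\leq V$ and $\mathrm{inj}\geq\varepsilon$. For $\delta>0$, let $\Theta_{V,\varepsilon,\delta}\subset\Theta_{V,\varepsilon}$ be generated by those which also satisfy $\lambda_1^*\geq\delta$, where $\lambda_1^*$ is the least eigenvalue of the Hodge Laplacian on coexact $1$-forms.
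\end{defn}

Each of these subgroups has finitely many generators, so it misses some class. This argument does not say which one.

\begin{question}[{\cite[Question 2]{Lin}}]\label{quest}
Can one write down, in terms of $V$ and $\varepsilon$, a homology sphere whose class lies outside $\Theta_{V,\varepsilon}$?
\end{question}

The main theorem of \cite{Lin} settles the corresponding problem for the smaller group $\Theta_{V,\varepsilon,\delta}$. It states that this group does not contain the Brieskorn sphere
\begin{equation*}
Y_n=\Sigma(2,8n-1,16n-1)
\end{equation*}
once $n$ exceeds an explicitly computable constant $\mathfrak{n}_{V,\varepsilon,\delta}$, and that for $\varepsilon=0.15$ one may take
\begin{equation}\label{linconst}
4V\left[200+\exp\left(11+15\,e^{11/2}\,V^{7/12}\left(\cosh(57V)-1\right)^{8/3}\left(1+\tfrac{3}{\delta}\right)^{1/2}\right)\right]+6.
\end{equation}
We prove the following stronger statement, which also answers Question \ref{quest}.

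\begin{thm}\label{mainthm}
Let $V>0$ and $0<\varepsilon\leq0.15$, and set
\begin{equation*}
\mathfrak{n}_{V,\varepsilon}=\exp\left(2200\,V/\varepsilon^3\right).
\end{equation*}
If $n>\mathfrak{n}_{V,\varepsilon}$, then $[Y_n]\notin\Theta_{V,\varepsilon}$. In particular, $[Y_n]\notin\Theta_{V,\varepsilon,\delta}$ for every $\delta>0$.
\end{thm}

For $\varepsilon>0.15$ we have $\Theta_{V,\varepsilon}\subset\Theta_{V,0.15}$, so the constant $\mathfrak{n}_{V,0.15}$ applies. This constant is smaller than \eqref{linconst} whenever there are any generators at all; see Remark \ref{compare}.

\vspace{0.3cm}

\textbf{Strategy of the proof. }We work with Heegaard Floer homology. Let $t(Y)$ be the least power of $U$ that kills the torsion of $\HF(Y)$. There are three steps.
\begin{enumerate}
\item If the generators of a subgroup have $t\leq N$, then the subgroup does not contain $Y_n$ for $2n>N$.
\item If $Y$ has a Heegaard diagram with $k$ crossings, then $t(Y)\leq 15^k$. Indeed, $t(Y)$ is bounded by a difference of gradings, and Lipshitz's formula computes this difference from the solution of a linear system with $k$ equations and small integer coefficients.
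\item A Voronoi decomposition of a hyperbolic $Y$ gives a diagram with $k\leq 800V/\varepsilon^3$.
\end{enumerate}
Steps (2) and (3) replace all of the analysis in \cite{Lin}: the isoperimetric, Sobolev and elliptic constants, the spectral flow of unbounded perturbations, and the eigenvalue counts from the trace formula. In step (1), a short argument with an involution replaces the Gysin sequence of $\mathrm{Pin}(2)$-monopole Floer homology.

The plan of passing from gradings to $U$-torsion, and from there to a homology cobordism invariant of arbitrary connected sums, is Lin's. Step (1) is essentially contained in earlier work of Hendricks, Hom and Lidman \cite{HHL}, who applied it to surgeries on knots of bounded genus. Step (3) is the classical packing argument of J{\o}rgensen and Thurston (see for example \cite{CT}). Liu \cite{Liu} already used Voronoi decompositions to build small Heegaard diagrams and thereby bound the rank of Heegaard Floer homology, with applications to entropy. What we add is step (2), which controls the gradings of the generators instead of their number. Determinant estimates of this kind are familiar from normal surface theory \cite{HLP}.

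\vspace{0.3cm}

\textbf{Other coefficients. }Theorem \ref{mainthm} holds with the same constant for $\mathbb{Z}/2\mathbb{Z}$-homology spheres up to $\mathbb{Z}/2\mathbb{Z}$-homology cobordism. The proof is unchanged, provided one only considers generators in the unique spin structure. The paper \cite{Lin} also contains a second theorem, bounding the Fr{\o}yshov invariants of rational homology spheres. That result concerns absolute gradings, and we do not reprove it.

\vspace{0.3cm}

\textbf{Structure of the paper. }Section \ref{background} recalls the facts we need about Heegaard Floer homology. Sections \ref{obstruction}, \ref{estimate} and \ref{geometry} carry out steps (1), (2) and (3) respectively, and the last of them ends with the proof of Theorem \ref{mainthm}.

\vspace{0.5cm}
\section{Some background in Heegaard Floer theory}\label{background}
Throughout, $Y$ is an oriented integral homology sphere and $\F=\mathbb{Z}/2\mathbb{Z}$. The general references are \cite{OS1} and \cite{OS2}.

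\vspace{0.3cm}
\textit{Diagrams and domains.} Let $(\Sigma,\boldsymbol{\alpha},\boldsymbol{\beta},z)$ be a pointed Heegaard diagram for $Y$ of genus $g\geq2$. We call the points of $\boldsymbol{\alpha}\cap\boldsymbol{\beta}$ \textit{crossings} and denote their number by $k$. The matrix $(\alpha_i\cdot\beta_j)$ presents $H_1(Y)$, so it is nonsingular. Hence $g\leq k$, and the $2g$ curves are linearly independent in $H_1(\Sigma;\mathbb{Q})$. In particular the diagram is admissible.

The components of $\Sigma\setminus(\boldsymbol{\alpha}\cup\boldsymbol{\beta})$ are the \textit{regions}. A region $R$ with $c(R)$ corners has Euler measure $e(R)=\chi(R)-c(R)/4$, and
\begin{equation}\label{euler}
e(R)\leq1,\qquad \sum_R e(R)=\chi(\Sigma)=2-2g.
\end{equation}
A \textit{generator} is a set $\x$ of $g$ crossings, with one on each $\alpha_i$ and one on each $\beta_j$. Any two generators $\x,\y$ are connected by a \textit{domain} $D=\sum a_RR$, with $a_R\in\mathbb{Z}$, whose coefficient at $z$ is zero \cite[Section 2]{OS1}. Here ``connected'' means that at every crossing $p$ the coefficients $a_1,a_2,a_3,a_4$ of the four quadrants, in cyclic order, satisfy
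\begin{equation}\label{corner}
a_1-a_2+a_3-a_4=\pm\left(\mathbf{1}_{\x}(p)-\mathbf{1}_{\y}(p)\right),
\end{equation}
where the sign depends only on the labeling of the quadrants. Write $n_p(D)$ for the average of these four coefficients. Lipshitz's index formula \cite[Section 4]{Lip} gives the difference of the Maslov gradings as
\begin{equation}\label{index}
\gr(\x)-\gr(\y)=\sum_R a_R\,e(R)+\sum_{p\in\x}n_p(D)+\sum_{p\in\y}n_p(D).
\end{equation}

\vspace{0.3cm}
\textit{The Floer chain complex.} The complex $\CF(Y)$ is the free graded $\F[U]$-module on the generators, with $\deg U=-2$ and $\deg\partial=-1$. Its homology $\HF(Y)$ has rank one over $\F[U]$. Up to a shift in grading, $\CF(Y\# Y')$ is homotopy equivalent to $\CF(Y)\otimes_{\F[U]}\CF(Y')$ \cite[Theorems 10.1 and 1.5]{OS2}.

\begin{defn}
The \textit{torsion order} $t(Y)$ is the least $t\geq0$ such that $U^t$ annihilates the torsion submodule of $\HF(Y)$.
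\end{defn}

\begin{prop}\label{torsion}
The torsion order has the following properties.
\begin{enumerate}
\item[(a)] In any diagram for $Y$, we have $2t(Y)-1\leq\max_{\x,\y}\left(\gr(\x)-\gr(\y)\right)$.
\item[(b)] $t(Y\# Y')\leq\max\{t(Y),t(Y')\}$.
\end{enumerate}
\end{prop}

\begin{proof}
By the graded Smith normal form, $\CF(Y)$ has a homogeneous basis which splits it into one copy of $\F[U]$ and complexes
\begin{equation*}
E_m=\F[U]\langle u,v\rangle,\qquad \partial u=U^mv,\qquad m\geq0.
\end{equation*}
The homology of $E_m$ is $\F[U]/U^m$, so $t(Y)$ is the largest $m$ that occurs (or zero if none does).

(a) In $E_m$ we have $\gr(v)-\gr(u)=2m-1$. The new basis reduces to a homogeneous basis of $\CF(Y)/U$, so each of its elements has the grading of some generator.

(b) The map $v\mapsto u$, $u\mapsto 0$ is a null-homotopy of $U^m$ on $E_m$. Hence $U^m$ is null-homotopic on $E_m\otimes C$ for every complex $C$. Apart from $\F[U]\otimes\F[U]$, each summand of $\CF(Y)\otimes\CF(Y')$ has a factor $E_m$ with $m\leq\max\{t(Y),t(Y')\}$.
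\end{proof}

\vspace{0.5cm}
\section{Obstructions from the conjugation symmetry}\label{obstruction}
Conjugation induces a degree-preserving $\F[U]$-linear involution $\iota_*$ of $\HF(Y)$. Letting $x$ range over homogeneous non-torsion elements of $\HF(Y)$, set
\begin{equation*}
d(Y)=2+\max\{\gr(x)\},\qquad \dl(Y)=2+\max\{\gr(x):\iota_*x=x\}.
\end{equation*}
These are the correction term of Ozsv\'ath and Szab\'o \cite{OS3} and the lower correction term of Hendricks and Manolescu \cite{HM}; for this description of $\dl$ see \cite[Section 2]{HMZ}. Both are homology cobordism invariants (\cite{OS3}, \cite[Proposition 5.4]{HM}), and therefore so is the \textit{width}
\begin{equation*}
w(Y)=d(Y)-\dl(Y).
\end{equation*}

We need one known computation. If $K$ is an $L$-space knot, then $d(S^3_{-1}(K))=0$ and $\dl(S^3_{-1}(K))=-2V_0(K)$ \cite[Theorem 1.8]{HHL}. For such a knot $V_0(K)=\sum_{j\geq1}jc_j$, where the $c_j$ are the coefficients of the symmetrized Alexander polynomial. Now $Y_n$ is $(-1)$-surgery on the torus knot $T(2,8n-1)$, which has $V_0=1-2+3-\dots+(4n-1)=2n$. Thus
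\begin{equation}\label{widthexample}
w(Y_n)=4n.
\end{equation}

The next inequality also follows from \cite[Theorem 1.1 and Proposition 1.7]{HHL}, but it has a direct proof.

\begin{lemma}\label{width}
For every $Y$ we have $w(Y)\leq2t(Y)$.
\end{lemma}

\begin{proof}
The quotient of $\HF(Y)$ by its torsion is $\F[U]$. It has at most one nonzero element in each degree, so $\iota_*$ acts on it as the identity. Let $x$ be a non-torsion element of degree $d(Y)-2$. Then $x+\iota_*x$ is torsion, hence is killed by $U^{t(Y)}$. So $U^{t(Y)}x$ is a non-torsion element fixed by $\iota_*$, and $\dl(Y)\geq d(Y)-2t(Y)$.
\end{proof}

\begin{prop}\label{obstr}
Let $N\geq0$, and let $\{Z_i\}$ be a family of homology spheres, closed under orientation reversal, with $t(Z_i)\leq N$ for all $i$. If $[Y_n]$ lies in the subgroup generated by the $[Z_i]$, then $2n\leq N$.
\end{prop}

\begin{proof}
By assumption $Y_n$ is homology cobordant to a connected sum $Z$ of members of the family, the empty sum being $S^3$. Proposition \ref{torsion}(b) gives $t(Z)\leq N$. By \eqref{widthexample} and Lemma \ref{width},
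\begin{equation*}
4n=w(Y_n)=w(Z)\leq2t(Z)\leq2N.\qedhere
\end{equation*}
\end{proof}

\vspace{0.5cm}
\section{An explicit estimate for the gradings}\label{estimate}
We now bound the right hand side of \eqref{index} in terms of the number of crossings. Only linear algebra is involved.

\begin{prop}\label{gradingbound}
If $Y$ has a Heegaard diagram of genus $g\geq2$ with $k$ crossings, then $t(Y)\leq15^k$.
\end{prop}

\begin{proof}
Fix generators $\x,\y$ and a domain $D=\sum a_RR$ connecting them, with coefficient zero at $z$. Let $r$ be the number of regions not containing $z$. We view \eqref{corner} as a system of $k$ linear equations in the corresponding $r$ unknowns $a_R$.

The homogeneous system has no nonzero rational solution. Indeed, the homogeneous equation at $p$ says that, for each of the two curves through $p$, the jump of the coefficients across that curve is the same before and after $p$. The boundary of a solution is therefore a linear combination of the curves $\alpha_i$ and $\beta_j$. These are independent in $H_1(\Sigma;\mathbb{Q})$, so the boundary vanishes. The solution is then constant on $\Sigma$, and it is zero at $z$.

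It follows that $r\leq k$, and that some $r$ of the equations form a nonsingular square system. Its determinant is a nonzero integer. Each equation has coefficients whose absolute values sum to at most $4$, and right hand side $0$ or $\pm1$. Hence the numerators in Cramer's rule are determinants of matrices whose rows have $\ell^1$-norm at most $5$. The absolute value of a determinant is at most the product of the $\ell^1$-norms of its rows, so
\begin{equation*}
|a_R|\leq5^k\quad\text{for all }R.
\end{equation*}

There are $r+1\leq k+1$ regions, so \eqref{euler} and $g\leq k$ give
\begin{equation*}
\sum_R|e(R)|=2\sum_R\max\{e(R),0\}-(2-2g)\leq2(k+1)+2g-2\leq4k.
\end{equation*}
The last two sums in \eqref{index} have $g\leq k$ terms each. Therefore
\begin{equation*}
\gr(\x)-\gr(\y)\leq(4k+k+k)\cdot5^k=6k\cdot5^k.
\end{equation*}
As $t(Y)$ is an integer, Proposition \ref{torsion}(a) yields $t(Y)\leq3k\cdot5^k\leq15^k$.
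\end{proof}

\vspace{0.5cm}
\section{Geometric bounds on the diagram and conclusion of the proof}\label{geometry}
Hyperbolic geometry enters only through the volume $v(\rho)=4\pi\int_0^\rho\sinh^2s\,ds$ of a ball of radius $\rho$. Since $1\leq(\sinh s/s)^2\leq1.05$ for $0<s\leq0.375$, we have
\begin{equation}\label{balls}
\tfrac43\pi\rho^3\leq v(\rho)\leq1.05\cdot\tfrac43\pi\rho^3\qquad\text{for }\rho\leq0.375.
\end{equation}

\begin{prop}\label{diagram}
Let $0<\varepsilon\leq0.15$. A closed oriented hyperbolic three-manifold $Y$ with $\mathrm{vol}(Y)\leq V$ and $\mathrm{inj}(Y)\geq\varepsilon$ has a Heegaard diagram with at most $800V/\varepsilon^3$ crossings.
\end{prop}

\begin{proof}
Choose a maximal set $S\subset Y$ of points at mutual distance at least $\varepsilon$. The open balls of radius $\varepsilon/2$ around them are embedded and disjoint, so
\begin{equation*}
|S|\leq V/v(\varepsilon/2)\leq2V/\varepsilon^3.
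\end{equation*}
Let $\tilde S\subset\mathbb{H}^3$ be the preimage of $S$. Its points are also at mutual distance at least $\varepsilon$, and by maximality every point of $\mathbb{H}^3$ is at distance less than $\varepsilon$ from one of them. The Voronoi cells
\begin{equation*}
P_p=\{x\in\mathbb{H}^3:\mathrm{dist}(x,p)\leq\mathrm{dist}(x,q)\text{ for all }q\in\tilde S\},\qquad p\in\tilde S,
\end{equation*}
form a $\pi_1(Y)$-invariant face-to-face tiling by compact convex polyhedra. Each $P_p$ lies in the open ball $B(p,\varepsilon)$, and so embeds in $Y$. We obtain a cell decomposition of $Y$ into $|S|$ polyhedra.

Each face of $P_p$ is shared with a different cell $P_q$, and $\mathrm{dist}(p,q)<2\varepsilon$ for these $q$. The balls $B(q,\varepsilon/2)$ are disjoint and contained in $B(p,5\varepsilon/2)$. By \eqref{balls}, the number $f$ of faces of $P_p$ satisfies
\begin{equation*}
f\leq v(5\varepsilon/2)/v(\varepsilon/2)\leq1.05\cdot125<132.
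\end{equation*}
By Euler's formula, $P_p$ has at most $3f-6<400$ edges. Each edge of a polyhedron lies on two of its faces, and each face in $Y$ lies on two polyhedra. So the number of pairs $(E,F)$, where $F$ is a face in $Y$ and $E$ is an edge of $F$, is at most $400|S|\leq800V/\varepsilon^3$.

Finally, let $H$ be a regular neighborhood of the $1$-skeleton. The closure $H'$ of its complement is a regular neighborhood of the dual graph, so $Y=H\cup H'$ is a Heegaard splitting. Each edge $E$ gives a disk in $H$ transverse to $E$, and each face $F$ gives the disk $F\cap H'$ in $H'$. The boundaries of these two disks cross once if $E\subset F$, and are disjoint otherwise. Discard the disks corresponding to a spanning tree of the $1$-skeleton and to a spanning tree of the dual graph. The remaining disks cut each handlebody into a single ball, so their boundaries form a Heegaard diagram. It has at most one crossing for each pair $(E,F)$.
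\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
Let $Z$ be a hyperbolic homology sphere, with either orientation, such that $\mathrm{vol}(Z)\leq V$ and $\mathrm{inj}(Z)\geq\varepsilon$. The diagram given by Proposition \ref{diagram} has genus at least two because $Z$ is hyperbolic. Proposition \ref{gradingbound} then gives
\begin{equation*}
t(Z)\leq15^{800V/\varepsilon^3}\leq\exp\left(2200\,V/\varepsilon^3\right)=\mathfrak{n}_{V,\varepsilon}.
\end{equation*}
By Proposition \ref{obstr}, if $[Y_n]\in\Theta_{V,\varepsilon}$ then $2n\leq\mathfrak{n}_{V,\varepsilon}$.
\end{proof}

\begin{remark}\label{compare}
We check that Theorem \ref{mainthm} recovers the specific constant \eqref{linconst}. Suppose first that $V\geq0.94$, which is a standing assumption in \cite{Lin}. Then $\cosh(57V)-1\geq(57V)^2/2\geq1500V$. So for every $\delta>0$ the quantity \eqref{linconst} is at least
\begin{equation*}
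\exp\left((1500V)^2\right)\geq\exp\left(2\cdot10^6\,V\right)>\exp\left(7\cdot10^5\,V\right)>\mathfrak{n}_{V,0.15}.
\end{equation*}
If $V<0.94$, there are no closed oriented hyperbolic three-manifolds of volume at most $V$ \cite{Mil}. The subgroups are then trivial, and by \eqref{widthexample} they contain no $[Y_n]$ with $n\geq1$.
\end{remark}

\vspace{0.5cm}

\end{document}
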